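\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem \ref{thm:main}}
\newtheorem*{theoremB}{Theorem \ref{thm:opp}}
\newtheorem*{corollaryC}{Corollary \ref{cor:low}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\id}{I}
\newcommand{\vH}{\vec H}
\newcommand{\db}{\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Spheres with parallel mean curvature]
{Spheres with parallel mean curvature in products of space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the immersed $2$-spheres with non-zero parallel mean curvature vector in $\mathbb S^n\times\mathbb S^m$ and $\mathbb H^n\times\mathbb H^m$, for all dimensions and all values of the two curvatures. Such a sphere either is built from homothetic minimal immersions into geodesic spheres of the factors, or is a rotational surface in the product of one factor with a geodesic of the other. The same holds in $\mathbb S^n\times\mathbb H^m$ when the ratio of the curvatures avoids an explicit set.
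\end{abstract}

\subjclass[2020]{53A10, 53C42, 53C35}
\keywords{parallel mean curvature, Hopf theorem, products of space forms}

\maketitle

\section{Introduction}

H.~Hopf proved that a $2$-sphere of constant mean curvature in $\mathbb R^3$ is round \cite{H}. In higher codimension, the corresponding problem is to find the spheres whose mean curvature vector $\vH$ is parallel in the normal bundle (pmc spheres).

In a space form $M^n(c)$ the answer follows from the work of D.~Ferus \cite{Fe}, B.-Y.~Chen \cite{Ch} and S.-T.~Yau \cite{Y}. U.~Abresch and H.~Rosenberg solved the problem in $M^2(c)\times\mathbb R$ \cite{AR}, and H.~Alencar, M.~do Carmo and R.~Tribuzy treated $M^n(c)\times\mathbb R$ \cite{AdCT}. D.~Fetcu considered complex space forms \cite{F}, and Fetcu and Rosenberg considered Sasakian space forms \cite{FR}. The last three papers use the same two tools: the Ricci equation bounds the codimension, and a holomorphic quadratic differential vanishes on spheres. In \cite{F} and \cite{FR}, the results on spheres in arbitrary dimension need an extra assumption on the position of the tangent planes.

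Both tools are available in a product $M^{n_1}(c_1)\times M^{n_2}(c_2)$. The differential was found by J.~H.~de Lira and F.~Vit\'orio \cite{LV} and by D.~Kowalczyk \cite{K}. M.~J.~Ferreira and R.~Tribuzy showed that a pmc surface is pseudo-umbilical or lies in $M^4(c_1)\times M^4(c_2)$ \cite{FT}. However, for two curved factors, the spheres have been determined only when $n_1=n_2=2$ and $c_1=\pm c_2$, by F.~Torralbo and F.~Urbano \cite{TU} and by G.~Stas and J.~Van der Veken \cite{SV}. The other pairs of curvatures are listed as open in \cite{SV}, already for $n_1=n_2=2$; see also \cite{MTV}. The arguments of \cite{TU,SV} use a second parallel normal field and two K\"ahler structures, which are not available in higher dimensions.

Our main result has no restriction on the dimensions and no assumption on the tangent planes. Throughout, $n_1,n_2\geq2$.

\begin{theoremA}
Let $f=(f_1,f_2):\Sigma^2\to M^{n_1}(c_1)\times M^{n_2}(c_2)$ be a non-minimal pmc immersion of a $2$-sphere, with induced metric $g$. If $c_1c_2>0$, then one of the following holds$:$
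\begin{enumerate}
\item $\Sigma^2$ is pseudo-umbilical. There are constants $h_1,h_2\geq0$, with $h_1+h_2=1$, such that $f_i$ induces the metric $h_ig$. If $h_i>0$, then $f_i$ is a minimal immersion into a geodesic sphere of $M^{n_i}(c_i)$ with principal curvatures $|\vH|/\sqrt{h_i}$$;$ or
\item $\Sigma^2$ is not pseudo-umbilical. One component of $f$ takes its values in a geodesic $\gamma$, and $\Sigma^2$ is a rotational sphere in a totally geodesic $M^m(c_i)\times\gamma$, with $m\leq4$.
\end{enumerate}
\end{theoremA}

Conversely, every pair $(f_1,f_2)$ as in (1) is a pmc immersion. These spheres can be full in both factors of products of arbitrarily large dimension (Remark \ref{rem:ex}). Thus, the two known mechanisms, minimal spheres in round spheres and the rotational spheres of $M^m(c)\times\mathbb R$, account for all the examples.

For curvatures of opposite signs, we set
$$
r=\frac{\max\{|c_1|,|c_2|\}}{\min\{|c_1|,|c_2|\}},\qquad
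\mathcal E=\Big(1,\frac32\Big]\cup\Big\{\frac{N+1}{2},\ \frac{2N}{N+1}\ :\ N=2,3,\ldots\Big\}.
$$

\begin{theoremB}
The conclusion of Theorem \ref{thm:main} also holds if $c_1c_2<0$ and $r\notin\mathcal E$. In particular, it holds in $\mathbb S^{n_1}(c)\times\mathbb H^{n_2}(-c)$.
\end{theoremB}

\begin{corollaryC}
Let $c_1,c_2$ be as in one of the two theorems. If $n_1,n_2\leq4$, then every non-minimal pmc sphere is rotational. If $n_1=n_2=2$, then it is an Abresch--Rosenberg sphere in a totally geodesic hypersurface.
\end{corollaryC}

The proof uses Hopf's index argument twice. The first use is the standard one, and makes the holomorphic differential vanish. We then count the zeros of the $(2,0)$-part of $\ip{\sigma}{\vH}$, which is not holomorphic. We show that each of its zeros has positive winding number, unless one component of $f$ has rank at most one. The main new tool is a transport equation, Lemma \ref{lem:transport}, for the angle between the tangent plane and a factor. It does not involve the part of the second fundamental form $\sigma$ orthogonal to $\vH$, so the codimension plays no role.

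Two questions are not settled here. One is the case $c_1c_2<0$, $r\in\mathcal E$. The other is the classification of the pmc spheres in Sasakian space forms that are not anti-invariant, left open by \cite{FR}. Our method needs a holomorphic differential, and the differentials of \cite{FR} are known to be holomorphic only on anti-invariant surfaces.

The paper is organized as follows. Section \ref{s2} contains the structure equations. In Section \ref{s3} we identify the two classes of spheres. In Section \ref{s4} we study the points where $\vH$ is an umbilical direction, and in Section \ref{s5} we prove the theorems.

\section{Preliminaries}\label{s2}

Let $M_i=M^{n_i}(c_i)$ be complete and simply connected, with constant curvature $c_i\neq0$. We put $M=M_1\times M_2$ and $\kappa=c_1+c_2$. The orthogonal projection $P$ of $TM$ onto $TM_1$ is parallel and, with $P_1=P$ and $P_2=\id-P$, the curvature tensor of $M$ is
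\begin{equation}\label{eq:curv}
R^M(U,V)W=\sum_{i=1}^2c_i\{\ip{P_iV}{W}P_iU-\ip{P_iU}{W}P_iV\}.
\end{equation}
All our formulas remain valid when the two factors are interchanged, and we shall use this freely.

Let $f=(f_1,f_2):\Sigma^2\to M$ be an isometric immersion of a connected oriented surface, with second fundamental form $\sigma$, shape operator $A$ and mean curvature vector $\vH=(1/2)\trace\sigma$.

\begin{definition}
The surface is \emph{pmc} if $\nabla^\perp\vH=0$, and \emph{pseudo-umbilical} if $A_{\vH}=|\vH|^2\id$. It is \emph{rotational} if it is invariant under a circle of isometries of $M$ that acts non-trivially on it.
\end{definition}

From now on $\Sigma^2$ is a non-minimal pmc surface. After rescaling $M$, we assume that $|\vH|=1$.

The immersion is real analytic in isothermal coordinates. Indeed, $\Delta f$ is an analytic function of $f$, $df$ and $\vH$. Taking the divergence of $\nabla^M\vH=-A_{\vH}$ and using the Codazzi equation, we express $\Delta\vH$ in terms of the $2$-jet of $f$ and the $1$-jet of $\vH$. Hence $u=(f,df,\vH)$ solves an analytic system $\Delta u=\Phi(u,du)$, to which \cite{Mo} applies.

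\subsection{The structure equations}
Let $\{E_1,E_2\}$ be a positive orthonormal frame and $Z=(E_1-iE_2)/\sqrt2$. We extend the metric complex bilinearly and define
$$
S=\sigma(Z,Z),\qquad q=\ip{S}{\vH},
$$
$$
\phi=\ip{PZ}{Z},\qquad e=\ip{PZ}{\bar Z},\qquad a=\ip{PZ}{\vH},\qquad h=\ip{P\vH}{\vH}.
$$
The surface is pseudo-umbilical exactly when $q\equiv0$. We write $\db$ for the covariant derivative of these tensors in the direction $\bar Z$. At a point where the derivative of the frame on $\Sigma^2$ vanishes, we have
\begin{equation}\label{eq:frenet}
\nabla^M_ZZ=S,\qquad\nabla^M_{\bar Z}Z=\vH,\qquad\nabla^M_Z\vH=-Z-q\bar Z.
\end{equation}

\begin{lemma}
The following equations hold on $\Sigma^2$, where $b=\kappa(a-ea+\phi\bar a)$$:$
\begin{gather}
\db\phi=2a,\qquad\db a=h-e-\bar q\phi,\qquad\db h=-2(\bar a+\bar qa),\label{eq:d}\\
\db q=c_2a-\kappa(ea-\phi\bar a),\label{eq:dq}\\
\bar qS-q\bar S=\kappa(aP\bar Z-\bar aPZ)^\perp,\label{eq:ric}\\
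\bar q\,PS-q\,P\bar S=b\,P\bar Z-\bar b\,PZ.\label{eq:ric1}
\end{gather}
\end{lemma}

\begin{proof}
Equations \eqref{eq:d} follow from \eqref{eq:frenet}, since $P$ is parallel. Computing $R^M(\bar Z,Z)\vH$ from \eqref{eq:frenet} and from \eqref{eq:curv}, we get
$$
\bar qS-q\bar S+\overline{\db q}\,Z-\db q\,\bar Z=\kappa(aP\bar Z-\bar aPZ)-c_2(a\bar Z-\bar aZ).
$$
The inner product with $Z$ gives \eqref{eq:dq}, the normal part is \eqref{eq:ric}, and applying $P$ gives \eqref{eq:ric1}.
\end{proof}

From \eqref{eq:d} we obtain
\begin{equation}\label{eq:theta}
\db(h\phi-a^2)=2(ea-\phi\bar a).
\end{equation}
It follows that $2q+\kappa(h\phi-a^2)-c_2\phi$ defines a holomorphic quadratic differential. This is the differential of \cite{LV,K}. \emph{In the rest of the paper $\Sigma^2$ is a sphere.} Then the differential vanishes, that is,
\begin{equation}\label{eq:Q}
2q=\kappa a^2-\rho\phi,\qquad\text{where}\quad\rho=\kappa h-c_2.
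\end{equation}

\subsection{Adapted frames}
Let $1\geq t_1\geq t_2\geq0$ be the eigenvalues of the form $\ip{P\cdot}{\cdot}$ on $T\Sigma^2$. We call $\{E_1,E_2\}$ \emph{adapted} if $E_i$ is an eigenvector for $t_i$. Where $t_1>t_2$, the eigenvalues and the adapted frames are analytic. For an adapted frame we write
$$
q=\alpha-i\beta,\qquad a_i=\ip{PE_i}{\vH},\qquad\sigma_{ik}=\sigma(E_i,E_k),\qquad F_i=(PE_i)^\perp.
$$
Since $F_i=PE_i-t_iE_i$, we have
\begin{equation}\label{eq:gram}
\ip{F_i}{F_k}=t_i(1-t_i)\delta_{ik},\qquad\ip{F_i}{P\vH}=(1-t_i)a_i.
\end{equation}
Equations \eqref{eq:Q} and \eqref{eq:ric} become
\begin{gather}
4\alpha=\kappa(a_1^2-a_2^2)-\rho(t_1-t_2),\qquad2\beta=\kappa a_1a_2,\label{eq:ab}\\
2\alpha\sigma_{12}-\beta(\sigma_{11}-\sigma_{22})=\kappa(a_2F_1-a_1F_2).\label{eq:ricr}
\end{gather}
In particular, there is a constant $C$ such that
\begin{equation}\label{eq:ineq}
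\kappa^2\{a_2^2\,t_1(1-t_1)+a_1^2\,t_2(1-t_2)\}\leq C|q|^2.
\end{equation}
At a point where $t_2=0$ we have $PE_2=0$. Hence $a_2=0$ and $\phi=e$ there, and
\begin{equation}\label{eq:t2}
ea=\phi\bar a,\qquad\db q=c_2a\qquad\text{where }t_2=0.
\end{equation}

\subsection{Leading forms}
Near a point $p$ we use a holomorphic coordinate $z=(u_1+iu_2)/\sqrt2$, centered at $p$, with $\partial/\partial u_i=E_i$ at $p$. We write $w=O(m)$ if $w$ vanishes to order at least $m$ at $p$, and $w_{[m]}$ for the homogeneous part of degree $m$ of its Taylor series. The first non-zero part is the \emph{leading form}. If $w=O(m)$, then $\db w=\partial w_{[m]}/\partial\bar z+O(m)$.

\begin{definition}
A zero of $q$ is \emph{positive} if the leading form of $q$ vanishes only at the origin and has positive winding number.
\end{definition}

A positive zero is isolated. If a differential of degree $k$ on the sphere has only isolated zeros, then their winding numbers add up to $-2k$. Therefore, if $q\not\equiv0$, then \emph{$q$ has a zero that is not positive}.

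\section{Two classes of pmc spheres}\label{s3}

\subsection{Pseudo-umbilical spheres}

\begin{proposition}\label{p:umb}
If $q\equiv0$, then $f$ is as in part $(1)$ of Theorem \ref{thm:main}. Conversely, every such pair $(f_1,f_2)$ is a pseudo-umbilical pmc immersion.
\end{proposition}

\begin{proof}
We first show that $a\equiv0$. If $\kappa=0$, this follows from \eqref{eq:dq}. Let $\kappa\neq0$ and suppose that $a(p)\neq0$. By \eqref{eq:ineq}, one of the $t_i(p)$ is $0$ or $1$. Interchanging the factors if necessary, we have $t_2(p)=0$, and then \eqref{eq:t2} gives $\db q(p)\neq0$, a contradiction.

Now \eqref{eq:d} shows that $\phi$ is holomorphic, hence zero, and that $e=h$ is constant. Thus $f_1$ induces $hg$ and $f_2$ induces $(1-h)g$.

Assume that $h>0$. The field $P\vH$ is normal to the immersion $f_1$, has length $\sqrt h$ and satisfies $\nabla^M(P\vH)=-df_1$. In the standard model of $M_1$ as a quadric in a flat space, it follows that $f_1+P\vH$ is a constant vector. Hence $f_1$ lies in a totally umbilical hypersurface with unit normal $P\vH/\sqrt h$ and principal curvatures $1/\sqrt h$. The mean curvature vector of $f_1$ is $P\vH/h$, so $f_1$ is minimal in this hypersurface. Euclidean and hyperbolic spaces contain no closed minimal surfaces, and so the hypersurface is a geodesic sphere. The same argument applies to $f_2$.

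Conversely, let $(f_1,f_2)$ be such a pair, with principal curvatures $1/\sqrt{h_i}$. Then $P_i\vH$ is $h_i$ times the mean curvature vector of the $i$-th geodesic sphere. Hence $\nabla^M(P_i\vH)=-df_i$, and $\nabla^M\vH=-df$.
\end{proof}

\begin{remark}\label{rem:ex}
When $h_1h_2>0$, the data in (1) amount to a metric $g$ on $\Sigma^2$ and two isometric minimal immersions of $(\Sigma^2,g)$ into round spheres of curvatures
$$
\Lambda_i=|\vH|^2+c_ih_i>0.
$$
If $c_1c_2>0$ and $h_1=c_2/\kappa$, then $\Lambda_1=\Lambda_2$, and any minimal sphere of \cite{C} can be used for both components. One can also take $g$ round and use the standard minimal immersions by spherical harmonics of degrees $m_1$ and $m_2$. This requires $\Lambda_1/\Lambda_2=m_1(m_1+1)/(m_2(m_2+1))$. For $c_1,c_2>0$ and small $|\vH|$, this equation has a solution $h_1\in(0,1)$. The resulting sphere is full in both factors of $M^{2m_1+1}(c_1)\times M^{2m_2+1}(c_2)$.
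\end{remark}

\subsection{Spheres with a component of rank one}

\begin{proposition}\label{p:rank}
If $t_2=0$ on a non-empty open set, then $f_1(\Sigma^2)$ is contained in a geodesic.
\end{proposition}

\begin{proof}
By analyticity, $df_1$ has rank at most one everywhere. We may assume that $f_1$ is not constant. By \eqref{eq:theta} and \eqref{eq:t2}, $h\phi-a^2$ is holomorphic, and so it vanishes. In an adapted frame this reads $ht_1=a_1^2$. Thus, where $df_1\neq0$, the vector $P\vH$ belongs to the line $\ell=df_1(T\Sigma^2)$.

If $P\vH\equiv0$, then $a\equiv0$, so $\phi\equiv0$ by \eqref{eq:d} and $t_1\equiv t_2\equiv0$, a contradiction. Therefore $P\vH$ spans $\ell$ on an open set. Since $\nabla^M(P\vH)=-df_1\circ A_{\vH}$ takes its values in $\ell$, the line $\ell$ is parallel along $f_1$. So $f_1$ maps an open set into a geodesic, and we conclude by analyticity.
\end{proof}

\section{The umbilical points}\label{s4}

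In this section we assume that $q\not\equiv0$, and $p$ denotes a zero of $q$. The first case is an instance of the Cauchy--Riemann inequality argument of \cite{AdCT0}.

\begin{lemma}\label{lem:gen}
If $\kappa\neq0$ and $t_1(p),t_2(p)\in(0,1)$, then $p$ is positive.
\end{lemma}

\begin{proof}
By \eqref{eq:ineq}, $|a|/|q|$ is bounded near $p$, and then so is $|\db q|/|q|$, by \eqref{eq:dq}. Hence the leading form of $q$ is a holomorphic monomial.
\end{proof}

In the remaining cases we can interchange the factors so that $t_2(p)=0$. We treat separately the cases $t_1(p)>0$ and $t_1(p)=0$.

\subsection{The tangent plane meets a factor in a line}
The next identity is the key to this case. For $\kappa=0$ it says that $t_2$ is constant along $E_1$, as was observed in dimension four in \cite{SV}.

\begin{lemma}\label{lem:transport}
On the set where $t_1>t_2$, consider an adapted frame and the vector field $X=\alpha E_1+\beta E_2$. Then
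\begin{equation}\label{eq:transport}
X(t_2)=-\kappa a_1\theta,\qquad\text{where}\quad\theta=t_2(1-t_2)-a_2^2,
\end{equation}
and
\begin{equation}\label{eq:bessel}
t_2\Big(1-t_2-h+\frac{a_1^2}{t_1}\Big)\leq\theta\leq t_2.
\end{equation}
\end{lemma}

\begin{proof}
Since $\ip{PE_1}{E_2}=0$, we have $X(t_2)=2\ip{F_2}{\sigma(X,E_2)}$. Equation \eqref{eq:ricr} and $\sigma_{11}+\sigma_{22}=2\vH$ give
$$
2\sigma(X,E_2)=2\beta\vH+\kappa(a_2F_1-a_1F_2).
$$
Thus $X(t_2)=2\beta a_2-\kappa a_1t_2(1-t_2)$ by \eqref{eq:gram}, and \eqref{eq:transport} follows from \eqref{eq:ab}.

The vectors $PE_1$ and $PE_2$ are orthogonal, with squared lengths $t_1$ and $t_2$. Bessel's inequality for $P\vH$ gives $a_2^2\leq t_2(h-a_1^2/t_1)$, which implies \eqref{eq:bessel}.
\end{proof}

\begin{proposition}\label{p:line}
Assume that $\kappa\neq0$ and $t_2(p)=0<t_1(p)$. If $p$ is not positive, then $t_2\equiv0$ or $t_1\equiv1$ near $p$.
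\end{proposition}

\begin{proof}
Put $k_i=c_i/\kappa$, so that $k_1+k_2=1$. At $p$ we have $a_2=0$ and $\alpha=0$, and \eqref{eq:ab} gives
\begin{equation}\label{eq:k2}
k_2=h-\frac{a_1^2}{t_1}\qquad\text{at }p.
\end{equation}
The right-hand side lies in $[0,1]$. Since $k_1k_2\neq0$, we get $k_1,k_2\in(0,1)$. By \eqref{eq:bessel}, near $p$ we have $\varepsilon t_2\leq\theta\leq t_2$, with $\varepsilon=k_1/2$.

Suppose that $t_2\not\equiv0$ and $t_1\not\equiv1$ near $p$. We shall prove that $p$ is positive. The leading forms $T$ of $t_2$ and $T'$ of $\theta$ have the same degree, and
$$
T'\geq\varepsilon T\geq0.
$$

\textbf{Case I: $a_1(p)\neq0$.} Let $L$ be the linear part at $p$ of the vector field $X/(\kappa a_1)$, which vanishes at $p$. The real part of $\db q=c_2a$ at $p$ reads $E_1(\alpha)+E_2(\beta)=c_2a_1$. Hence $\trace L=k_2>0$.

Assume that $\det L\geq0$. Then the eigenvalues of $L$ have non-negative real parts, and $e^{-sL}$ grows at most polynomially as $s\to+\infty$. The leading part of \eqref{eq:transport} is $dT_u(Lu)=-T'(u)\leq-\varepsilon T(u)$. Therefore
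$$
T(e^{-sL}u)\geq e^{\varepsilon s}T(u)\qquad\text{for all }s\geq0,
$$
which is impossible when $T(u)>0$. So $\det L<0$. This means that the linear part of $q=\alpha-i\beta$ preserves the orientation, and $p$ is positive.

\textbf{Case II: $a_1(p)=0$.} By \eqref{eq:k2}, $\rho(p)=0$. From \eqref{eq:d},
$$
E_i(\rho)=-2\kappa\ip{A_{\vH}E_i}{P\vH}=-2\kappa a_i+O(|q||a|).
$$
If $\rho$ vanished near $p$, then so would $a$ and, by \eqref{eq:Q}, also $q$. So $\rho$ has a leading form $-\kappa R$, of some degree $N\geq2$. With $\partial_i=\partial/\partial u_i$, we get
$$
a_i=\ell_i+O(N),\qquad\text{where}\quad\ell_i=\tfrac12\partial_iR.
$$
Then $q=O(N)$. Writing $\tau=t_1(p)$, equations \eqref{eq:ab} give
\begin{equation}\label{eq:lead}
\begin{aligned}
4\alpha_{[N]}&=\kappa\tau R,&\beta_{[N]}&=0,&&\text{if }N\geq3,\\
4\alpha_{[2]}&=\kappa(\tau R+\ell_1^2-\ell_2^2),\quad&2\beta_{[2]}&=\kappa\ell_1\ell_2,\quad&&\text{if }N=2.
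\end{aligned}
\end{equation}
For $N=2$, let $B$ be the symmetric matrix with $R=\ip{Bu}{u}$, so that $(\ell_1,\ell_2)=Bu$. Differentiating $a_k=\ip{PE_k}{\vH}$ at $p$, we find
\begin{equation}\label{eq:B}
B_{ik}=\ip{\sigma_{ik}}{P\vH}-t_k\delta_{ik},\qquad\trace B=2k_2-\tau.
\end{equation}

\emph{We claim that if $\ell_1\neq0$, then $N=2$ and $\ell_2\neq0$.} Suppose instead that $N\geq3$, or that $N=2$ and $\ell_2=0$. In the second case $R=(2k_2-\tau)u_1^2$ by \eqref{eq:B}, and so $\tau R+\ell_1^2=2k_2R$. In both cases, \eqref{eq:lead} gives $\beta_{[N]}=0$ and $4\alpha_{[N]}=\kappa\nu R$, with a constant $\nu>0$. The leading part of \eqref{eq:transport} is then
$$
\nu R\,\partial_1T=-2T'\,\partial_1R.
$$
Fix $u_2$ such that $R(\cdot,u_2)$ is not constant and $T(\cdot,u_2)$ is not zero. For large $u_1$ we have $R\,\partial_1R>0$, $T'>0$ and $\partial_1T\geq0$. This contradicts the last equation and proves the claim.

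If $\tau<1$, then \eqref{eq:ineq} gives $a_2=O(N)$. So $\ell_2=0$ and $\ell_1\neq0$, contrary to the claim. Therefore $\tau=1$. Now interchanging the factors preserves all our assumptions and exchanges $E_1$ and $E_2$. Hence the claim also holds with $\ell_1$ and $\ell_2$ exchanged. We conclude that $N=2$ and that both $\ell_1$ and $\ell_2$ are non-zero.

Take the inner product of \eqref{eq:ricr} with $P\vH$. By \eqref{eq:gram} and \eqref{eq:ab}, the right-hand side is $-2\beta(t_1-t_2)$. Using \eqref{eq:B}, the terms of degree two give
\begin{equation}\label{eq:B2}
2B_{12}\,\alpha_{[2]}=(B_{11}-B_{22}-1)\,\beta_{[2]}.
\end{equation}
Suppose that $B_{12}\neq0$, and set
$$
\lambda=\frac{B_{11}-B_{22}-1}{2B_{12}},\qquad G=\begin{pmatrix}1&-\lambda\\-\lambda&-1\end{pmatrix}.
$$
By \eqref{eq:lead}, the equation $\alpha_{[2]}=\lambda\beta_{[2]}$ says that $B+BGB=0$. Then $GB+(GB)^2=0$, so the eigenvalues of $GB$ belong to $\{0,-1\}$. But $\trace(GB)=1$, a contradiction.

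Thus $B_{12}=0$. Since $\beta_{[2]}\neq0$, equations \eqref{eq:B} and \eqref{eq:B2} give $B_{11}=k_2$ and $B_{22}=-k_1$. Therefore
$$
\frac4\kappa\,q_{[2]}=k_2(1+k_2)u_1^2-k_1(1+k_1)u_2^2+2ik_1k_2u_1u_2.
$$
This form vanishes only at the origin and has winding number $2$, so $p$ is positive.
\end{proof}

\subsection{The tangent plane is tangent to a factor}
Now let $t_1(p)=t_2(p)=0$, that is, $df_1(p)=0$. Here we allow $\kappa=0$, and we put
$$
j=-\frac{\kappa}{c_2}=-1-\frac{c_1}{c_2}.
$$
We represent $f_1$ by a vector-valued function $w$, using normal coordinates of $M_1$ centered at $f_1(p)$. Vector fields along $f_1$ are identified with their components in these coordinates. Since $e$ and $\phi$ are $O(2)$, we have
\begin{equation}\label{eq:pole}
\db q=c_2a+O(|z|^2|a|),\qquad b=\kappa a+O(|z|^2|a|).
\end{equation}

\begin{lemma}\label{lem:h0}
Assume that $df_1(p)=0$, $h(p)=0$ and that $f_1$ is not constant. Then $\kappa\neq0$, and either $p$ is positive or $j=(N-1)/(N+1)$ for an integer $N\geq2$.
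\end{lemma}

\begin{proof}
Let $w_{[N]}$ be the leading form of $w$, where $N\geq2$. Since $P\vH(p)=0$ and $\nabla^M(P\vH)=-df_1\circ A_{\vH}$, we have $P\vH=-w_{[N]}+O(N+1)$. The equation $\nabla^M_{\bar Z}PZ=P\vH$ then shows that $w_{[N]}$ is harmonic. So, for a complex vector $v\neq0$,
$$
w_{[N]}=\frac1N(vz^N+\bar v\bar z^N),\qquad PZ=vz^{N-1}+O(N),
$$
and $PS=(N-1)vz^{N-2}+O(N-1)$. In particular, $a=O(2N-1)$. Let $q_{[m]}$ be the leading form of $q$. The terms of degree $m+N-2$ in the left-hand side of \eqref{eq:ric1} are
\begin{equation}\label{eq:lhs}
(N-1)\big(\overline{q_{[m]}}\,vz^{N-2}-q_{[m]}\,\bar v\bar z^{N-2}\big).
\end{equation}

If $\ip vv\neq0$, then \eqref{eq:Q} gives $2q_{[m]}=c_2\ip vvz^{2N-2}$, and $p$ is positive. If $\ip vv=0$, then $v$ and $\bar v$ are linearly independent. In both cases \eqref{eq:lhs} is not zero, so $\kappa\neq0$ by \eqref{eq:ric1}.

It remains to consider $\ip vv=0$. Then the leading form of $a$ is
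$$
a_{[2N-1]}=-\frac{\ip v{\bar v}}{N}\,z^{N-1}\bar z^N.
$$
Comparing the coefficients of $\bar v$ in the leading forms of the two sides of \eqref{eq:ric1}, we get $m=2N$ and
$$
(N-1)q_{[2N]}=-\kappa\bar z\,a_{[2N-1]}.
$$
We differentiate with respect to $\bar z$ and use \eqref{eq:pole}. This gives $(N-1)c_2=-(N+1)\kappa$.
\end{proof}

When $h(p)>0$, we put
$$
\xi=P\vH(p),\qquad\eta=PS(p),\qquad s=\ip\eta\xi.
$$
After rotating $z$, we may assume that $s$ is real. Until the end of this section, $h$ and $\rho$ stand for their values at $p$. We have
$$
PZ=\xi\bar z+\eta z+O(2),\qquad a=h\bar z+sz+O(2).
$$
Since $\kappa h-\rho=c_2$, equation \eqref{eq:Q} gives $q=O(2)$ and
\begin{equation}\label{eq:q2}
2q_{[2]}=c_2(h\bar z^2+2sz\bar z+\mu z^2),\qquad\text{where}\quad c_2\mu=\kappa s^2-\rho\ip\eta\eta.
\end{equation}
A prime will denote the component of a vector orthogonal to $\xi$.

\begin{lemma}\label{lem:eta}
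Assume that $df_1(p)=0$, $h(p)>0$, $\kappa\neq0$ and $\eta'\neq0$. Then either $p$ is positive, or $j\in(0,1/2]\cup\{1\}$.
\end{lemma}

\begin{proof}
The coefficient of $z^2$ in \eqref{eq:ric1} gives $(c_2/2)(h\eta-\mu\bar\eta)=\kappa(s\xi-h\eta)$, that is,
$$
(1-2j)h\eta-\mu\bar\eta=-2js\xi.
$$
Its components along $\xi$ and orthogonal to $\xi$ are
$$
s(h-\mu)=0,\qquad(1-2j)h\eta'=\mu\bar\eta'.
$$
In particular, $|\mu|=|1-2j|h$. If $s\neq0$, then $\mu=h$, and so $j=1$, because $j\neq0$.

Let $s=0$, so that $\eta'=\eta$. If $j<0$, then $|\mu|>h$, and \eqref{eq:q2} shows that $p$ is positive. Finally, let $j>0$. Since $\rho=-c_2(1+jh)$, we have $\mu=(1+jh)\ip\eta\eta$. The inner product of $(1-2j)h\eta=\mu\bar\eta$ with $\bar\eta$ gives
$$
(1-2j)h\ip\eta{\bar\eta}=(1+jh)|\ip\eta\eta|^2\geq0.
$$
Hence $j\leq1/2$.
\end{proof}

\begin{lemma}\label{lem:geod}
Assume that $df_1(p)=0$, $h(p)>0$ and $\eta'=0$. Then either $f_1$ maps a neighborhood of $p$ into a geodesic, or $j=(N-1)/2$ for an integer $N\geq3$.
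\end{lemma}

\begin{proof}
The line $w'=0$ is a geodesic. Suppose that $w'\not\equiv0$, and let $y$ be its leading form, of degree $N$. As $w_{[2]}$ is a multiple of $\xi$, we have $N\geq3$.

The Christoffel symbols $\Gamma$ of $M_1$ satisfy $\Gamma_w(U,V)'=0$ whenever $w$, $U$ and $V$ are multiples of $\xi$. Hence
$$
|\Gamma_w(U,V)'|\leq C\big(|w'||U||V|+|U'||V|+|U||V'|\big).
$$
From $\nabla^M(P\vH)=-df_1\circ A_{\vH}$ we then get
$$
|d(P\vH)'|\leq C\big(|z|^{N-1}+|z||(P\vH)'|\big),
$$
with another constant $C$. Since $(P\vH)'$ vanishes at $p$, it follows that $(P\vH)'=O(N)$. Also $\Gamma_w(dw,dw)'=O(N)$. So the equation $\nabla^M_{\bar Z}PZ=P\vH$ shows that $y$ is harmonic, and for some $v\neq0$,
$$
(PZ)'=vz^{N-1}+O(N),\qquad(PS)'=(N-1)vz^{N-2}+O(N-1).
$$
The terms of degree $N$ in the component of \eqref{eq:ric1} orthogonal to $\xi$ are
$$
(N-1)\big(\overline{q_{[2]}}\,vz^{N-2}-q_{[2]}\,\bar v\bar z^{N-2}\big)=\kappa\big(a_{[1]}\,\bar v\bar z^{N-1}-\overline{a_{[1]}}\,vz^{N-1}\big).
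$$
Since $N\geq3$, the coefficient of $z^N$ gives $(N-1)c_2hv/2=-\kappa hv$. Thus $j=(N-1)/2$.
\end{proof}

\section{The classification theorems}\label{s5}

\begin{proposition}\label{p:main}
Assume that $c_1c_2>0$, or that $c_1c_2<0$ and $r\notin\mathcal E$. If $q\not\equiv0$, then $f_1$ or $f_2$ takes its values in a geodesic.
\end{proposition}

\begin{proof}
By Proposition \ref{p:rank}, it is enough to find an open set on which $df_1$ or $df_2$ has rank at most one.

\textbf{Case I: $\kappa\neq0$.} Let $p$ be a zero of $q$ that is not positive. By Lemma \ref{lem:gen}, we can interchange the factors so that $t_2(p)=0$. If $t_1(p)>0$, we conclude by Proposition \ref{p:line}, since $t_1\equiv1$ means that $df_2$ has rank at most one.

Let $t_1(p)=0$. If $c_1c_2>0$, or if $c_1c_2<0$ and $|c_1|<|c_2|$, then $j<0$. Otherwise $j=r-1$. In all cases,
$$
j\notin\Big(0,\frac12\Big]\cup\Big\{\frac{N-1}2,\ \frac{N-1}{N+1}\ :\ N\geq2\Big\}.
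$$
If $h(p)=0$, then $f_1$ is constant by Lemma \ref{lem:h0}. If $h(p)>0$, then $\eta'=0$ by Lemma \ref{lem:eta}, and Lemma \ref{lem:geod} shows that $df_1$ has rank at most one near $p$.

\textbf{Case II: $\kappa=0$.} Now $2q=c_2\phi$ and $\bar qS=q\bar S$. Since $q\not\equiv0$, we get $S\wedge\bar S\equiv0$. Hence $|\ip SS|=\ip S{\bar S}$, and the quartic differential $\ip SS$ vanishes exactly at the zeros of $S$. At such a point $p$ we have $q=\phi=0$, so $t_1(p)=t_2(p)=t$.

Suppose that $0<t<1$, and let $F=(PZ)^\perp(p)$. By \eqref{eq:gram}, $\ip FF=0$ and $\ip F{\bar F}=t(1-t)$, so $F\wedge\bar F\neq0$. The Codazzi equation and \eqref{eq:curv} give, at $p$,
$$
(\nabla^\perp_{\bar Z}\sigma)(Z,Z)=(R^M(\bar Z,Z)Z)^\perp=c_2F.
$$
Therefore $S_{[1]}=c_2(\zeta z+F\bar z)$ for a complex normal vector $\zeta$. The coefficients of $z^2$ and $z\bar z$ in $S\wedge\bar S=0$ give
$$
\zeta\wedge\bar F=0,\qquad\zeta\wedge\bar\zeta+F\wedge\bar F=0.
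$$
So $\zeta=\lambda\bar F$, with $|\lambda|=1$, and the leading form of $\ip SS$ is $2c_2^2\lambda t(1-t)z\bar z$. Thus $p$ is an isolated zero of $\ip SS$, with winding number $0$.

If all the zeros were of this kind, their winding numbers could not add up to $-8$. So $S$ has a zero $p$ with $t\in\{0,1\}$, and we may assume that $df_1(p)=0$. If $h(p)=0$, then $f_1$ is constant by Lemma \ref{lem:h0}. If $h(p)>0$, then $\eta=0$ and $j=0$, and we conclude by Lemma \ref{lem:geod}.
\end{proof}

We shall use the following part of a theorem of Alencar, do Carmo and Tribuzy \cite[Theorem 2]{AdCT}: \emph{for $c\neq0$, a non-minimal pmc sphere in $M^n(c)\times\mathbb R$ either lies in a slice $M^n(c)\times\{t\}$, or is a rotational surface in a totally geodesic $M^m(c)\times\mathbb R$, with $m\leq4$.}

\begin{theorem}\label{thm:main}
Let $f=(f_1,f_2):\Sigma^2\to M^{n_1}(c_1)\times M^{n_2}(c_2)$ be a non-minimal pmc immersion of a $2$-sphere, with induced metric $g$. If $c_1c_2>0$, then one of the following holds$:$
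\begin{enumerate}
\item $\Sigma^2$ is pseudo-umbilical. There are constants $h_1,h_2\geq0$, with $h_1+h_2=1$, such that $f_i$ induces the metric $h_ig$. If $h_i>0$, then $f_i$ is a minimal immersion into a geodesic sphere of $M^{n_i}(c_i)$ with principal curvatures $|\vH|/\sqrt{h_i}$$;$ or
\item $\Sigma^2$ is not pseudo-umbilical. One component of $f$ takes its values in a geodesic $\gamma$, and $\Sigma^2$ is a rotational sphere in a totally geodesic $M^m(c_i)\times\gamma$, with $m\leq4$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:opp}
The conclusion of Theorem \ref{thm:main} also holds if $c_1c_2<0$ and $r\notin\mathcal E$. In particular, it holds in $\mathbb S^{n_1}(c)\times\mathbb H^{n_2}(-c)$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:opp}]
If $q\equiv0$, we apply Proposition \ref{p:umb}. Otherwise, by Proposition \ref{p:main}, we may assume that $f_1$ takes its values in a geodesic $\gamma$. The submanifold $\gamma\times M_2$ is totally geodesic and $\Sigma^2$ is simply connected, so $f$ lifts to a pmc immersion into $\mathbb R\times M_2$. This lift does not lie in a slice, for then $a=\phi=0$ and \eqref{eq:Q} would give $q\equiv0$. The theorem quoted above gives (2).
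\end{proof}

\begin{corollary}\label{cor:low}
Let $c_1,c_2$ be as in one of the two theorems. If $n_1,n_2\leq4$, then every non-minimal pmc sphere is rotational. If $n_1=n_2=2$, then it is an Abresch--Rosenberg sphere in a totally geodesic hypersurface.
\end{corollary}

\begin{proof}
A minimal $2$-sphere in a round sphere of dimension at most three is totally geodesic \cite{C}. So, if $n_1,n_2\leq4$, the non-constant components in case (1) are homotheties onto round $2$-spheres, and $f$ is $SO(3)$-equivariant. If $n_1=n_2=2$, then the geodesic spheres are curves and case (1) does not occur. In case (2), $f$ lifts to a sphere of constant mean curvature in $M^2(c_i)\times\mathbb R$, and we apply \cite{AR}.
\end{proof}

\end{document}
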